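\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rrule}{Reduction Rule}
\newcommand{\TSP}{\textsc{TSP}}
\newcommand{\sTSP}{\textsc{Subset TSP}}
\newcommand{\WRP}{\textsc{WRP}}
\newcommand{\WK}{\textsf{WK[1]}}
\newcommand{\collapse}{\ensuremath{\mathsf{NP}\subseteq\mathsf{coNP/poly}}}
\newcommand{\G}{\mathcal G}
\newcommand{\con}[1]{\langle #1\rangle}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\ord}{ord}

\title{A Kernelization Dichotomy for the Traveling Salesperson Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much structure must a graph have before the Traveling Salesperson Problem (\TSP) on it can be preprocessed efficiently? Bla\v{z}ej et al.\ gave a polynomial kernel in the size of a modulator to constant-sized components. We answer the question for modulators to every minor-closed class: unless \collapse, a polynomial kernel exists if and only if the class excludes a comb.

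Thus there is no polynomial kernel in the feedback vertex set number, but there is one for modulators to bounded treedepth, to paths, and to cycles. It follows that \textsc{Hamiltonian Cycle} does have a polynomial kernel in the feedback vertex set number. We also give polynomial kernels for \sTSP{} and the Waypoint Routing Problem with a modulator to constant-sized components.
\end{abstract}

\section{Introduction}

We study the graphical version of the Traveling Salesperson Problem.

\begin{center}
\fbox{\parbox{0.9\textwidth}{
\textsc{Traveling Salesperson Problem} (\TSP)\\
\emph{Input:} An undirected graph $G=(V,E)$, weights $\omega\colon E\to\mathbb N$, and a budget $B$.\\
\emph{Question:} Can all of $V$ be visited by a closed walk of weight at most $B$?}}
\end{center}

In \sTSP, only a given set $W$ of \emph{waypoints} has to be visited. The \textsc{Waypoint Routing Problem} (\WRP) adds capacities, which limit how often each edge may be traversed. A \emph{modulator} to a class $\G$ is a set $M\subseteq V$ such that every component of $G-M$ belongs to $\G$. We ask for which classes these problems have kernels of size polynomial in $|M|$.

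\paragraph{Related Work.}
Bla\v{z}ej, Choudhary, Knop, Schierreich, Such\'y, and Valla~\cite{BCK} gave polynomial kernels for all three problems in the vertex cover number and in the feedback edge set number. Their most general kernels are for \TSP{} with a modulator to constant-sized components and for \sTSP{} with a modulator to constant-sized paths. They also proved that \sTSP{} is \WK-hard for a modulator to cycles. They left two questions on \TSP. The first concerns the feedback vertex set number, where they expected a polynomial kernel. The second concerns the $q$-path vertex cover number, that is, a modulator to graphs with no path of length $q$, where they expected none. Van Bevern and Skachkov~\cite{vBS} later reduced the vertex cover kernel for \TSP{} to quadratically many vertices.

For \textsc{Hamiltonian Cycle}, Bodlaender, Jansen, and Kratsch~\cite{BJK} ruled out polynomial kernels for a modulator to outerplanar graphs and, in digraphs, for a modulator to bi-orientations of paths. To our knowledge, the undirected cases of paths and forests have remained open. Dichotomies over minor-closed classes are known for \textsc{Vertex Cover}~\cite{BJS} and \textsc{Feedback Vertex Set}~\cite{DJ}.

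\paragraph{Our Contribution.}
The \emph{comb} of order $t$ consists of a $t$-vertex path, its \emph{spine}, with one pendant vertex, a \emph{tooth}, attached to each vertex of the path. Combs turn out to be the only obstruction.

\begin{theorem}\label{thm:main}
Let $\G$ be a minor-closed class, and parameterize \TSP{} by the size of a given modulator to $\G$.
\begin{enumerate}
\item[(a)] If some comb is not in $\G$, then \TSP{} admits a polynomial kernel.
\item[(b)] If all combs are in $\G$, then even unweighted \TSP{} is \WK-hard, and it has no polynomial kernel unless \collapse.
\end{enumerate}
\end{theorem}

Both questions of~\cite{BCK} therefore have the unexpected answer.

\begin{corollary}
\TSP{} has no polynomial kernel in the feedback vertex set number unless \collapse. For fixed $q$, it has polynomial kernels in the $q$-path vertex cover number and in the size of a modulator to treedepth $q$. It also has one for a modulator to paths and cycles of arbitrary length.
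\end{corollary}

The kernel for paths has a consequence which contrasts with the lower bounds of~\cite{BJK}.

\begin{theorem}\label{thm:ham}
\textsc{Hamiltonian Cycle} admits a polynomial kernel in the feedback vertex set number.
\end{theorem}

Finally, we extend both modulator kernels of~\cite{BCK} to \WRP{} and show that the exponent has the right order.

\begin{theorem}\label{thm:wrp}
Fix $r$, and let $k$ be the size of a given modulator to components with at most $r$ vertices. Then \WRP{} and \sTSP{} admit kernels of size $k^{O(r)}$. For $r\ge 12$ and $\varepsilon>0$, even unweighted \TSP{} has no kernel of size $O(k^{\lfloor r/4\rfloor-\varepsilon})$ unless \collapse.
\end{theorem}

All our kernels are deterministic. Together they decide every open entry in the overview figure of~\cite{BCK}; see Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
Modulator to & \TSP & \sTSP & \WRP\\
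\hline
constant-sized paths & yes~\cite{BCK} & yes~\cite{BCK} & \textbf{yes}\\
constant-sized components & yes~\cite{BCK} & \textbf{yes} & \textbf{yes}\\
cycles & \textbf{yes} & no~\cite{BCK} & no~\cite{BCK}\\
forests, or treewidth two & \textbf{no} & \textbf{no} & \textbf{no}\\
\hline
\end{tabular}
\caption{Existence of polynomial kernels. Bold entries are proved here, except that for treewidth two the last two were known from the row above.}\label{tab}
\end{table}

We take from~\cite{BCK} the notions of natural behavior and price, and the plan of marking components whose deviations are cheap. Two further ingredients are needed for components of unbounded size. One splits an arbitrary deviation into deviations of constant size, which can be carried out in different components. The other is an algebraic exchange argument that finds the few places where an optimal tour may leave a long path.

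\paragraph{Organization of the paper.}
Sections~\ref{sec:prelim} and~\ref{sec:tools} contain notation and a normal form for tours. Section~\ref{sec:kernel} proves Theorems~\ref{thm:main}(a) and~\ref{thm:ham}. Section~\ref{sec:wrp} gives the kernel for \WRP, and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n=|V|$ and $k=|M|$, and we may assume $k\ge2$. A \emph{tour} is a connected multigraph on $V$ which uses edges of $G$ and has only even degrees. By Euler's theorem, \TSP{} asks for a tour of weight at most $B$. We often use that any $z+1$ vectors in $\mathbb F_2^z$ have a nonempty subfamily with sum zero. We call this the \emph{zero-sum principle}.

\paragraph{Kernelization.}
A polynomial kernel maps an instance, in polynomial time, to an equivalent one of size $k^{O(1)}$. Our problems are \textsf{NP}-complete. It therefore suffices to produce an equivalent instance of size $k^{O(1)}$ of any fixed problem in \textsf{NP}: we then reduce it back and declare all vertices to be the modulator. The class \WK{} is due to Hermelin et al.~\cite{HKSWW}. A problem that is \WK-hard under polynomial parameter transformations has no polynomial kernel unless \collapse, and conjecturally no polynomial Turing kernel.

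\paragraph{Reducing Numbers.}
\begin{proposition}[Frank and Tardos~\cite{FT}]\label{prop:FT}
Given $w\in\mathbb Q^d$, one can compute in polynomial time a vector $w'\in\mathbb Z^d$ with $O(d^3)$-bit entries such that $w\cdot b$ and $w'\cdot b$ have the same sign for all $b\in\{-1,0,1\}^d$.
\end{proposition}

\section{The Toolbox}\label{sec:tools}

\subsection{Graphs without a Large Comb}

A path has \emph{depth} $0$. Any other connected graph $H$ has depth one more than the least depth of $H-u$ over $u\in V(H)$. The depth of a disconnected graph is the maximum over its components. This is the elimination distance to linear forests. That it is bounded when a comb is excluded is known~\cite{PPT} (see also~\cite{CCDSY}). We include a short proof.

\begin{lemma}\label{lem:depth}
A graph $H$ without the comb of order $t$ as a minor has depth at most $t(2t^2+1)$.
\end{lemma}
\begin{proof}
Depth is monotone under subgraphs, and deleting a vertex lowers it by at most one. Let $H$ be connected, and take a depth-first search tree. Every root-leaf path has fewer than $t$ vertices with two or more children, since otherwise there is a comb.

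Let $P$ be the path from the root to the first vertex that does not have exactly one child. Suppose that $t^2$ disjoint non-tree edges have their upper ends on $P$. Each spans an interval of $P$, where one extra point stands for everything below $P$. Either $t$ intervals share a point, or $t$ intervals are disjoint. In the first case, their lower ends are teeth for an initial part of $P$. In the second, follow $P$ to the last upper end, shortcutting along the other $t-1$ edges. The skipped vertices and the last lower end supply $t$ teeth. Both cases are impossible.

Hence $2t^2$ vertices cover all non-tree edges meeting $P$. Delete them and the last vertex of $P$. What remains are paths and subgraphs of the graphs induced by the subtrees below $P$. Induction on the maximum number of branching vertices on a root-leaf path finishes the proof.
\end{proof}

Until the end of Section~\ref{sec:kernel}, $G$ is connected and $G-M$ has depth at most a constant $\eta\ge1$. By exhaustive search we find the following decomposition in polynomial time. The components of $G-M$ are \emph{nodes}. A node that is a path is a \emph{thread}. Any other node $C$ has a \emph{root} $u$, and the components of $C-u$ are again nodes, its \emph{children}. The \emph{ancestors} of a node are the roots of the nodes properly containing it, and there are at most $\eta$ of them. The \emph{ports} of a thread are its ancestors and the vertices of $M$.

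The treewidth of $G$ is at most $k+\eta+1$, and \TSP{} can be solved in time single-exponential in the treewidth~\cite{SS}. If $n>2^k$, this is polynomial time. As in~\cite{BJK}, we may thus assume $\log_2 n\le k$.

\subsection{Slots and Selections}

For each thread, add all edges between two of its ports, and all edges between one of its vertices and one of its ports. The latter are called \emph{legs}. Set the weight of every edge to the distance of its ends in the original graph. This does not change the optimum. Edges leaving a node still end in $M$ or in an ancestor.

\begin{lemma}\label{lem:normal}
Some optimal tour uses every edge at most twice, uses every edge of a thread at most once, and has degree two at every vertex of a thread.
\end{lemma}
\begin{proof}
Take an optimal tour with the fewest edges. It uses no edge three times, as two copies could be deleted. Suppose that a thread vertex $q$ has degree at least four and has a leg $qa$. An Euler tour passes through $q$ along $aq$ and some edge $qv$, where $v$ is a port or a neighbor on the thread. Replacing these two edges by $av$, or by nothing if $a=v$, gives a tour with fewer edges and no larger weight. So thread vertices with a leg have degree two.

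Suppose that a thread edge is doubled, and take a maximal path of doubled thread edges. By connectivity, one of its vertices is incident with a leg or with a thread edge used once. In the latter case parity forces a leg as well. This vertex has a leg and degree above two, a contradiction. Both assertions on threads follow.
\end{proof}

We describe such tours by independent choices. A thread $q_1\dots q_\ell$ has an \emph{inner slot} for each $i<\ell$. Its \emph{options} are to \emph{keep} the edge $q_iq_{i+1}$, or to make a \emph{cut} $(a,b)$, which consists of the legs $q_ia$ and $q_{i+1}b$ for ports $a,b$. The thread also has two \emph{end slots}, whose options are the single legs at $q_1$ and at $q_\ell$, respectively. Every edge with no end on a thread is an \emph{ordinary slot}, whose options are zero, one, or two copies of it.

A \emph{selection} picks one option in every slot, and we identify it with the resulting multigraph. In a selection, each thread vertex has one left edge and one right edge. The edges at a thread thus form \emph{pieces}. A piece runs from a port, its left end, through consecutive vertices of the thread to a port, its right end.

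List all options of all slots as $o_0,\dots,o_{m-1}$, and give $o_j$ the \emph{cost} $c(o_j)=2^m\omega(o_j)+2^j$. Distinct selections then have distinct costs. Let $S$ be the unique cheapest selection that is a tour. By Lemma~\ref{lem:normal}, it is an optimal tour.

\section{Polynomial Kernel with Respect to Modulator to Comb-Free Graphs}\label{sec:kernel}

We will determine the option of $S$ in all but $k^{O(1)}$ slots. Our rules \emph{fix} options, and a rule is \emph{safe} if $S$ uses the options it fixes.

Let $Z\supseteq M$ be a set containing no thread vertex, and let $z=|Z|$. A node $C$ is \emph{exposed} if it avoids $Z$ and all its ancestors lie in $Z$. Exposed nodes are pairwise disjoint. The slots of $C$ are the slots of its threads and the ordinary slots with an end in $C$.

A \emph{behavior} of an exposed node $C$ is a choice of options in its slots such that every vertex of $C$ has even degree and is connected to $Z$. For a behavior $F$, let $\odd(F)\in\mathbb F_2^Z$ record its degree parities on $Z$. Let $\con F$ be the graph on $Z$ joining the pairs that are connected in $F$. The restriction $S_C$ of $S$ is a behavior.

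The \emph{natural behavior} $N_C$ is the cheapest behavior, and $C$ \emph{deviates} if $S_C\ne N_C$. We compute $N_C$ in polynomial time by dynamic programming over the nodes and along the threads. A state records parities and connections among at most $\eta$ ancestors, the current thread vertex, and $Z$, the last treated as one vertex with no parity constraint.

\subsection{Splitting a Behavior}

For behaviors $N,F$ and a set $D$ of slots, let $N[D]$ take the options of $F$ on $D$ and those of $N$ elsewhere.

\begin{lemma}[Splitting lemma]\label{lem:split}
There is a constant $g=g(\eta)$ with the following property. Let $N$ and $F$ be behaviors of an exposed node $C$, and let $\Delta$ be the set of slots where they differ. Let $E\supseteq\con N$ be a graph on $Z$ such that $E\cup\con F$ is connected. Then $\Delta$ can be partitioned into sets $D_i$ of size at most $g$ such that every $N[D_i]$ is a behavior and $E\cup\bigcup_i\con{N[D_i]}$ is connected.
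\end{lemma}
\begin{proof}
It suffices to find, when $|\Delta|>g$, a partition into at least two nonempty sets with all properties except the size bound. We can then apply induction to these sets one at a time, adding to $E$ the connections provided by the others.

To verify a partition, place the graphs $N[D_i]$ on separate copies of $C$, all sharing $Z$, and add $E$. It is enough that the resulting graph $\Gamma'$ is connected and has even degrees outside $Z$. We write $v^j$ for the $j$th copy of a vertex $v$.

The \emph{units} of a node with root $u$ are the slot sets of its children, and the single ordinary slots joining $u$ to $M$ or to an ancestor of the node. They partition the slots of the node. Let $h$ be large in terms of $\eta$, and let $g=h^{\eta+1}$. If $|\Delta|>g$, one of the following cases occurs.

\medskip\noindent\textbf{Case 1: more than $h$ units of some node $C'\subseteq C$ meet $\Delta$.}
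Let $A$ consist of the root of $C'$ and its ancestors in $C$, so $|A|\le\eta$. Let $\Gamma$ consist of $E$, of $F$ on copy $1$, and of $N$ on copy $2$. This graph is connected. For each $a\in A$ fix a path in $\Gamma$ from $a^1$ to $a^2$. Call a unit \emph{protected} if one of these paths uses an edge of it that is incident with a copy of a vertex of $A$. At most $4\eta^2$ units are protected.

Take $\eta+1$ unprotected units meeting $\Delta$. By the zero-sum principle, $F$ and $N$ have the same degree parities at $A$ on some nonempty subfamily of them. Let $D$ be the part of $\Delta$ in this subfamily. It is a nonempty proper subset, and we partition $\Delta$ into $\Delta\setminus D$ and $D$.

All degrees of $\Gamma'$ outside $Z$ are even. Up to renaming the vertices inside the chosen units, $\Gamma'$ arises from $\Gamma$ by moving the ends of their edges from $a^1$ to $a^2$ and vice versa, for all $a\in A$. The fixed paths survive, so $a^1$ and $a^2$ remain connected. Identifying each $a^1$ with $a^2$ turns $\Gamma$ and $\Gamma'$ into the same connected graph. Hence $\Gamma'$ is connected.

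\medskip\noindent\textbf{Case 2: more than $h$ slots of some thread $Q\subseteq C$ lie in $\Delta$.}
Let $A$ be the set of ancestors of $Q$ in $C$. In each component of $N$ choose a vertex of $Z$, and let $\alpha(v)$ be the one chosen in the component of $v$. In $E$, the vertex $\alpha(v)$ is connected to all vertices of $Z$ in that component.

Call $q_{i+1}$ a \emph{candidate} if the $i$th inner slot of $Q$ lies in $\Delta$. The \emph{span} of a set of candidates is the set of slots between its first and last member. We repeatedly pass to a subset of the candidates. The first four steps each retain as many as we wish, provided $h$ is large enough in terms of $\eta$.
\begin{enumerate}
\item For each $a\in A$ fix a shortest path in $N$ from $a$ to $Z$. It uses at most $\eta$ pieces of $Q$. Make the span avoid the slots holding the legs of these pieces.
\item For a candidate $x$, consider the edges of $F$ and $N$ together in the slots of $Q$ left of $x$. Make their degree parities at $A$ the same for all candidates.
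\item The \emph{type} of an end of a piece is that vertex if it lies in $A$, and the symbol $Z$ otherwise. Make the candidates lie either on one piece of $N$, or on pairwise distinct pieces with a common left type and a common right type. The situation is \emph{free} if the pieces are distinct and both types are $Z$, and \emph{tied} otherwise. In the tied situation all candidates lie in one component of $N$.
\item Let $\rho=\alpha(x)$ for a candidate $x$. Let $T$ be a spanning tree of the connected graph $\Gamma=E\cup F$, rooted at $\rho$. Let $T_0$ be the union of the paths in $T$ from $\rho$ to $A\cup\alpha(A)$. It has at most $4\eta^2$ edges incident with $A$. Make the span avoid their slots.
\item By Ramsey's theorem, choose candidates $x_1,x_2,x_3$, from left to right, with three properties. All or none of them lie in $T_0$. The tree $T$ enters all by their left edges or all by their right edges. For $i<j$, whether $x_i$ is above $x_j$ in $T$, below it, or neither does not depend on $i,j$.
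\end{enumerate}

For $j=1,2$ let $I_j$ be the set of slots between $x_j$ and $x_{j+1}$. Put $D_j=\Delta\cap I_j$ and $D_0=\Delta\setminus(I_1\cup I_2)$. These sets are nonempty. Place $N[D_j]$ on copy $j$. By step~2, all degrees of $\Gamma'$ outside $Z$ are even. We write $\sim$ for connectivity in $\Gamma'$.

The graph $\Gamma$ reappears in $\Gamma'$ with two changes. Its edges in $I_j$ lie in copy $j$, and its other edges lie in $E$ or in copy $0$. First, each $x_i$ is split into a half $x_i^-$ carrying its left edge and a half $x_i^+$ carrying its right edge:
\[
x_1^-=x_1^0,\quad x_1^+=x_1^1,\quad x_2^-=x_2^1,\quad x_2^+=x_2^2,\quad x_3^-=x_3^2,\quad x_3^+=x_3^0 .
\]
Second, a leg in $I_j$ ending at $a\in A$ is \emph{moved} from $a^0$ to $a^j$. Call it \emph{broken} if $a^0\not\sim a^j$. We prove three claims.

\smallskip\noindent\emph{(A) For $j=1,2$ and $v\in A\cup\{x_j,x_{j+1}\}$ we have $v^j\sim\alpha(v)$.}

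It suffices to connect $v$ to $Z$ in $N$ without the edges in $I_j$. Suppose that the candidates lie on distinct pieces. Then every piece with an edge in the span has a leg in the span, so the paths of step~1 avoid $I_j$. Moreover, the piece of $x_j$ leads leftwards to a port, and the piece of $x_{j+1}$ leads rightwards to a port.

Suppose instead that they lie on one piece. With $Z$ identified into one vertex, $N$ is connected and has even degrees, so it has no bridge. The edges in $I_j$ form a path whose inner vertices have degree two. Deleting these edges and inner vertices leaves a connected graph.

\smallskip\noindent\emph{(B) In the free situation, $x_i^-\sim x_i^+$ for all $i$. In the tied situation, $x_1^+,x_2^-,x_2^+,x_3^-$ are connected to $\rho$, and $x_1^-\sim x_3^+$.}

The four middle halves are handled by (A). Copy $0$ agrees with $N$ on $I_1\cup I_2$. If there is only one piece, it joins $x_1^-$ to $x_3^+$ directly. Otherwise copy $0$ joins $x_1^-$ to the right end of the piece of $x_1$, joins $x_3^+$ to the left end of the piece of $x_3$, and contains the entire piece of $x_2$. In the free situation this gives $x_1^-\sim\alpha(x_1)$ and $x_3^+\sim\alpha(x_3)$. In the tied situation, the right ends of the pieces are equal or connected in $E$, and so are the left ends. The piece of $x_2$ then gives $x_1^-\sim x_3^+$.

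\smallskip\noindent\emph{(C) If the paths in $T$ from $\rho$ to $x_1,x_2,x_3$ have no broken leg, then all six halves are connected to $\rho$.}

In the free situation this is immediate from (B). In the tied situation, assume by symmetry that $T$ enters the three vertices from the left. The path to $x_1$ then arrives at $x_1^-$. If it meets neither $x_2$ nor $x_3$, we get $x_1^-\sim\rho$. If it meets $x_3$, then by step~5 it meets $x_2$ afterwards. So in all remaining cases its final part runs from a half of $x_2$ to $x_1^-$. Again $x_1^-\sim\rho$, and (C) follows from (B).

\smallskip
By step~4, $T_0$ has no moved leg. If $x_1,x_2,x_3$ lie in $T_0$, then (C) applies. If they do not, then $T_0$ reappears unchanged. Either way, $a^0\sim\rho\sim\alpha(a)$ for all $a\in A$. By (A), no leg is broken. So (C) applies, and all vertices in the image of $\Gamma$ are connected to $\rho$. Every other vertex of $\Gamma'$ reaches $Z$, a copy of a vertex of $A$, or one of the six halves along edges of $N$. Thus $\Gamma'$ is connected.
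\end{proof}

\subsection{Reducing the Number of Nodes}

Let $\mathcal C$ be a family of exposed nodes.

\begin{lemma}\label{lem:fewnodes}
Fewer than $2z$ nodes of $\mathcal C$ deviate.
\end{lemma}
\begin{proof}
Choose at most $z-1$ nodes of $\mathcal C$ whose behaviors in $S$, together with the part of $S$ outside $\mathcal C$, connect $Z$. Suppose that $z+1$ other nodes deviate. For some nonempty subfamily of them, the vectors $\odd(S_C)+\odd(N_C)$ sum to zero. Switching this subfamily to natural behaviors gives a cheaper tour.
\end{proof}

A \emph{request} is a pair $(\tau,J)$, where $\tau\in\mathbb F_2^Z$ has at most $4g$ nonzero entries and $J$ is a set of at most $2g$ pairs from $Z$. A behavior $F$ of $C$ \emph{serves} it if $F$ differs from $N_C$ in at most $g$ slots, $\odd(F)+\odd(N_C)=\tau$, and $J\subseteq\con F$. The \emph{price} of the request at $C$ is the least value of $c(F)-c(N_C)$ over such $F$. There are $z^{O(g)}$ requests, and we compute all prices by enumeration.

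Every behavior $F$ that differs from $N_C$ in at most $g$ slots serves a request $(\tau,J)$ such that $J\cup\con{N_C}$ connects all pairs of $\con F$. Indeed, a slot changes at most four parities on $Z$. Also, $F$ has at most $2g$ edges outside $N_C$, and each of them merges at most two components of $N_C$.

The green marking below is the repeated spanning forest construction of Nagamochi and Ibaraki~\cite{NI}.

\begin{rrule}\label{rule:nodes}
Repeat the following $2z$ times. Among the nodes of $\mathcal C$ that are not yet green, choose at most $z-1$ whose graphs $\con{N_C}$ together connect the same pairs as those of all these nodes. Mark the chosen nodes in green.

Then, for each request, mark in red the $4z$ non-green nodes of least finite price, or all of finite price if there are fewer. Fix $N_C$ in every unmarked node $C$.
\end{rrule}
\begin{proof}[Safeness]
By Lemma~\ref{lem:fewnodes}, in some green round no chosen node deviates. The nodes of that round provide, within $S$, the connections $\con{N_C}$ of every non-green node $C$.

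Suppose that an unmarked node $C$ deviates. Let $E$ join the pairs of $Z$ that are connected in $S$ without the edges of $S_C$. Then $E\supseteq\con{N_C}$, so Lemma~\ref{lem:split} splits $S_C$ into behaviors $F_i$. Let $(\tau_i,J_i)$ be requests for them as above. The differences $c(F_i)-c(N_C)$ are nonnegative and sum to $c(S_C)-c(N_C)$. The vectors $\tau_i$ sum to $\odd(S_C)+\odd(N_C)$.

Retain at most $z-1$ indices whose sets $J_i$, together with $E$, connect $Z$. From the other indices, discard zero-sum subfamilies until at most $z$ are left. Fewer than $2z$ indices remain, and the sum of the $\tau_i$ is unchanged.

As $C$ is unmarked, for each remaining $i$ there are $4z$ red nodes at which $(\tau_i,J_i)$ has price at most $c(F_i)-c(N_C)$. We can therefore pick distinct non-deviating such nodes $C_i$. Switch $C$ to $N_C$, and switch each $C_i$ to its cheapest behavior serving $(\tau_i,J_i)$.

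Parities are preserved. The connections of $E$ survive because of the green round, and the $J_i$ complete them to a connected graph on $Z$. We obtain a tour different from $S$ and of no larger cost, a contradiction.
\end{proof}

The rule marks $z^{O(g)}$ nodes. It remains safe if the lists of options are shortened in a way that keeps $S$. Indeed, the proofs only recombine options that are present.

\subsection{Reducing Long Threads}

Let $\mathcal Q$ be a family of exposed threads. Any choice of options in such a thread is a behavior. Its natural behavior therefore takes the cheapest option in each slot, which we call \emph{natural}. A slot \emph{deviates} if $S$ uses another option. Put $s=2z^3$.

\begin{lemma}\label{lem:fewslots}
At most $s$ slots of the threads in $\mathcal Q$ deviate.
\end{lemma}
\begin{proof}
Choose at most $z-1$ pieces of $S$ on these threads that connect $Z$ together with the part of $S$ outside $\mathcal Q$. Suppose that a piece from $u$ to $v$ keeps the edges of two slots with the same natural cut $(a,b)$. Making both cuts replaces it by pieces from $u$ to $a$, from $b$ to $a$, and from $b$ to $v$. This is a cheaper tour, which is impossible. So at most $z^2+2$ deviating slots contribute edges to each chosen piece.

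Among any $z+1$ further deviating slots, the zero-sum principle gives some that can be switched to their natural options without changing parities. The chosen pieces survive, so we again get a cheaper tour. The total is thus at most $(z-1)(z^2+2)+z\le s$.
\end{proof}

A \emph{run} is a maximal sequence of consecutive inner slots whose natural option is to keep the edge.

\begin{lemma}\label{lem:runs}
In polynomial time we can find $z^{O(1)}$ slots and $z^{O(1)}$ runs that together contain all deviating slots of $\mathcal Q$.
\end{lemma}
\begin{proof}
Number the slots whose natural option is a cut, thread by thread and from left to right. For a residue $i$ modulo $s+1$, force the natural cut in all slots whose number is congruent to $i$. This divides the threads into shorter ones, where an end slot may have just one option. Each of them contains at most $s$ natural cuts and at most $s+1$ runs.

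Carry out the marking of Reduction Rule~\ref{rule:nodes} on these threads, separately for each $i$. Output the runs and all other slots of the marked threads. By Lemma~\ref{lem:fewslots}, for some $i$ no forced slot deviates. For this $i$, the rule is safe.
\end{proof}

It remains to locate the at most $s$ cuts that $S$ makes in one run. Moving a cut past another one may disconnect the tour. The next lemma says that modulo two this effect has a simple form. It is an instance of the linear dependencies in the matchings connectivity matrix of Cygan, Kratsch, and Nederlof~\cite{CKN}.

Take formal points $L,R,a_1,b_1,\dots,a_m,b_m$ and a perfect matching $O$ on them. For an ordering $\sigma=(\sigma_1,\dots,\sigma_\ell)$ of a subset of $\{1,\dots,m\}$, consider the perfect matching
\[
M_\sigma=\{La_{\sigma_1},\,b_{\sigma_1}a_{\sigma_2},\,\dots,\,b_{\sigma_\ell}R\}\cup\{a_jb_j: j\text{ does not occur in }\sigma\},
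\]
where the first set is $\{LR\}$ if $\ell=0$. Let $f(\sigma)\in\mathbb F_2$ be $1$ exactly when $M_\sigma$ and $O$ form a single cycle.

\begin{lemma}\label{lem:three}
Let $\sigma'$ arise from $\sigma$ by exchanging two adjacent entries, and let $\sigma''$ arise by deleting both. Then $f(\sigma)+f(\sigma')=f(\sigma'')$.
\end{lemma}
\begin{proof}
Let the entries be $i,j$. For suitable points $u,v$, the three matchings differ only in
\[
\{ua_i,b_ia_j,b_jv\},\qquad\{ua_j,b_ja_i,b_iv\},\qquad\{uv,a_ib_i,a_jb_j\}.
\]
These triples partition the edges of the $K_{3,3}$ with sides $\{u,b_i,b_j\}$ and $\{v,a_i,a_j\}$. If the common edges form a cycle with $O$, all three values are zero. Otherwise they form paths with $O$, and these induce a perfect matching $O'$ of the six points.

A triple forms a single cycle with $O'$ if and only if it shares no edge with $O'$. Now $O'$ has one or three edges in $K_{3,3}$. If it shares two edges with a triple, it equals that triple. Hence it meets exactly one triple or all three, and an even number of the values are $1$.
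\end{proof}

Fix a run and a prime $p$. An \emph{occurrence} is a cut $(a,b)$ in the $i$th slot of the run, for some $i$. Its \emph{label} is $(i\bmod p,a,b)$. Its \emph{price} $\pi$ is its cost minus the cost of keeping the edge. Order the occurrences by $i$, breaking ties arbitrarily. Put in front one dummy occurrence, of price zero and with a label of its own.

For a non-dummy label $\lambda$, a \emph{$\lambda$-chain} of length $t$ is a sequence of occurrences
\[
o_1<x_1<o_2<x_2<\dots<o_t<x_t
\]
in which every $x_i$ has label $\lambda$, and the $o_i$ have pairwise distinct labels other than $\lambda$. A chain is \emph{optimal} if it has maximum length and, subject to that, minimum total price. Note that $t\le pz^2$.

An optimal chain can be found as a minimum-cost maximum flow. Place the occurrences in order on a directed path. Join the source to one vertex for each label $\mu\ne\lambda$, and join this vertex to the occurrences of $\mu$. Join the occurrences of $\lambda$ to the sink. All capacities are one, and an arc entering or leaving the path costs the price of its occurrence. In an integral flow, entries and exits alternate along the path. So integral flows correspond exactly to chains.

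\begin{rrule}\label{rule:run}
For each of the first $s^2k+1$ primes $p$ and each non-dummy label $\lambda$, compute an optimal $\lambda$-chain and mark the slots of its occurrences $x_i$. In every unmarked slot of the run, fix the option of keeping the edge.
\end{rrule}

The rule marks $(zk)^{O(1)}$ slots. Its proof uses a generating polynomial in characteristic two, in the spirit of Wahlstr\"om's compression for cycles through terminals~\cite{Wah}. The last step is the exchange property of valuated matroids~\cite{DW}.

\begin{proof}[Safeness]
Suppose that $S$ makes $m\ge1$ cuts in the run. By Lemma~\ref{lem:fewslots}, $m\le s$. The product of the differences of their positions is at most $n^{s^2}\le2^{s^2k}$. So, as in standard perfect hashing, the positions are distinct modulo one of our primes $p$. Fix this prime. Let $\lambda_1,\dots,\lambda_m$ be the labels of the cuts, where $\lambda=\lambda_1$ belongs to an arbitrary one of them. We show that this cut is marked.

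\emph{Placements.} Regard the two ports of the $j$th cut as formal points $a_j,b_j$, and the two outermost vertices of the run as $L,R$. The edges of $S$ in the run form $m+1$ trails, which pair up these points. An Euler tour of $S$ traverses each trail in one go. Its remaining subwalks, possibly of length zero, define a perfect matching $O$ of the formal points.

A \emph{placement} chooses one occurrence $o_j$ of each label $\lambda_j$. These lie in distinct slots, because their residues differ. Making exactly these cuts in the run, and following $S$ elsewhere, gives a selection. Let $\sigma$ be the order of the $o_j$. If $f(\sigma)=1$, the new trails and the old subwalks concatenate to one closed walk, so this selection is a tour.

\emph{A linear formula.} Take a variable $y_o$ over $\mathbb F_2$ for every occurrence $o$, with $y_o=1$ for the dummy. For an occurrence $x$ of $\lambda$ and a label $\mu\neq\lambda$, put
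\[
\Phi(x)=\sum_{\text{placements with }o_1=x}f(\sigma)\prod_{j\ge2}y_{o_j},
\qquad
\Pi_{\mu,x}=\sum_{o<x,\ o\text{ has label }\mu}y_o .
\]
Move the entry $1$ of $\sigma$ to the front, one exchange at a time. Lemma~\ref{lem:three} gives
\[
f(\sigma)=f(\sigma\text{ with $1$ moved to the front})+\sum_{j:\,o_j<x}f(\sigma\text{ without $1$ and $j$}).
\]
The first term does not depend on $x$. The value $f(\sigma\text{ without $1$ and $j$})$ depends on neither $x$ nor $o_j$. Summing over placements, we obtain polynomials $\Phi_\mu$, independent of $x$, with
\begin{equation}\label{eq:lin}
\Phi(x)=\sum_{\mu\ne\lambda}\Phi_\mu\,\Pi_{\mu,x}.
\end{equation}
Here the dummy label accounts for the first term.

\emph{Minors are chains.} Consider a square submatrix of $\Pi$ with columns $x_1<\dots<x_t$. Subtract from each column the preceding one, and expand the determinant. The result is the sum of $y_{o_1}\cdots y_{o_t}$ over the $\lambda$-chains with these $x_i$ whose $o_i$ carry the labels of the chosen rows. The monomials are distinct, so none cancel. Hence the rank of $\Pi$ is the length $t$ of an optimal chain.

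Let $P$ be the set of the $x_i$ in the optimal chain computed by the rule. For a set $P'$ of $t$ columns, let $d(P')$ be the minor on these columns and the rows used by that chain. Give a monomial the total price of its variables. Let $\ord$ of a polynomial be the least price of its monomials, with $\ord0=\infty$. This function is additive on products. Optimality of the chain gives
\begin{equation}\label{eq:opt}
\ord d(P')+\pi(P')\ \ge\ \ord d(P)+\pi(P),
\end{equation}
and the right side is finite.

\emph{The exchange.} Let $x$ be the occurrence of $\lambda$ used by $S$, and suppose $x\notin P$. The columns $P$ form a basis of the column space of $\Pi$. Cramer's rule and~\eqref{eq:lin} yield
\[
d(P)\,\Phi(x)=\sum_{x'\in P}d(P-x'+x)\,\Phi(x').
\]
The left side is nonzero, since $S$ contributes a monomial to $\Phi(x)$. Thus some $x'\in P$ satisfies
\[
\ord d(P-x'+x)+\ord\Phi(x')\le\ord d(P)+\ord\Phi(x).
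\]
Together with~\eqref{eq:opt}, this gives $\ord\Phi(x')+\pi(x')\le\ord\Phi(x)+\pi(x)$. The right side is at most the total price of the cuts of $S$ in the run. So some placement with $o_1=x'$ is a tour of cost at most $c(S)$. It differs from $S$, a contradiction. Hence $x\in P$.
\end{proof}

\subsection{The Kernel}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Disconnected inputs are no-instances. By Lemma~\ref{lem:depth}, the depth of $G-M$ is bounded by a constant $\eta$. We remove one level at a time, as is usual for treedepth modulators~\cite{BS}.

Start with $Z=M$, with $\mathcal Q=\emptyset$, and with $\mathcal C$ the set of components of $G-M$. Apply Reduction Rule~\ref{rule:nodes}. Put the marked threads into $\mathcal Q$. Add the roots of the other marked nodes to $Z$, and let their children be the new family $\mathcal C$. After $\eta+1$ rounds, $\mathcal C$ is empty and $|Z|=k^{O(1)}$. Every slot is now fixed, or is an ordinary slot inside $Z$, or belongs to a thread of $\mathcal Q$.

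Apply Lemma~\ref{lem:runs}, and fix the natural option in all slots of $\mathcal Q$ outside its output. Apply Reduction Rule~\ref{rule:run} to each output run. Only $k^{O(1)}$ slots remain unfixed, each with $k^{O(1)}$ options. Let $U$ consist of $Z$ and all vertices incident with these options.

The tour $S$ uses all fixed options. So in the graph formed by them, every vertex outside $U$ has even degree and is connected to $U$. Replace this graph by the parities and the partition that it induces on $U$, and subtract its weight from $B$. The instance is equivalent to the following question. Can the remaining options be chosen, within the remaining budget, so that $U$ becomes connected and all its degrees become even?

This is an instance of a fixed problem in \textsf{NP}. After applying Proposition~\ref{prop:FT} to the weights of the options and the budget, it has size $k^{O(1)}$.
\end{proof}

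\begin{proof}[Proof of Theorem~\ref{thm:ham}]
Compute a $2$-approximate feedback vertex set $M$~\cite{BBF}, enlarged to size $k\ge2$ if necessary. If $G$ is Hamiltonian, the forest $G-M$ is covered by at most $k$ disjoint paths. It then has at most $2k$ leaves, and so fewer than $2k$ vertices of degree at least three. Reject if this bound fails. Otherwise add these vertices to $M$, obtaining a modulator to paths.

For $n\ge3$, the graph is Hamiltonian if and only if it has a tour of weight $n$ under unit weights. Apply Theorem~\ref{thm:main}(a), and reduce the result to \textsc{Hamiltonian Cycle}.
\end{proof}

\section{Waypoint Routing and the Distance to Constant Size Components}\label{sec:wrp}

We now prove the upper bound in Theorem~\ref{thm:wrp}. \sTSP{} is the special case of \WRP{} with all capacities two. The difficulty, noted in~\cite{BCK}, is that the best way to serve a component depends on which modulator vertices are visited. We show that for almost all components it depends on at most $2r$ of them.

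No edge needs to be used more than twice. Replace each edge by at most two parallel edges, according to its capacity, each usable once. A \emph{solution} is then a connected subgraph with even degrees that contains $W$. Solutions avoiding $M$ lie in one component of $G-M$, and we test them by brute force. From now on we consider only solutions meeting $M$.

Perturb the weights as in Section~\ref{sec:tools}, so that all edges have positive cost and distinct edge sets have distinct costs. If there is a solution, let $S$ be a cheapest one, and let $X=V(S)\cap M$.

In this section, a \emph{leg} is an edge between a component $C$ of $G-M$ and $M$. A \emph{behavior} of $C$ is a set of edges incident with $C$ in which all vertices of $C$ have even degree, and all waypoints and all non-isolated vertices of $C$ are connected to $M$. Its \emph{impact} records which vertices of $M$ it touches, their parities, and their partition into connected components.

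The two cheapest legs at each vertex of $C$, or all if there are fewer, are called \emph{favorite}. Let $K_C\subseteq M$ be the set of ends of the favorite legs, so $|K_C|\le2r$. For $Y\subseteq K_C$, let $N_C(Y)$ be the cheapest behavior whose legs are all favorite and end in $Y$, if there is one. Call $C$ \emph{regular} if the restriction $S_C$ equals $N_C(X\cap K_C)$. Put $\Lambda=k^2+2k$.

\begin{lemma}\label{lem:regular}
Fewer than $\Lambda$ components are irregular.
\end{lemma}
\begin{proof}
Protect at most $k-1$ components whose behaviors connect $X$ together with the edges of $S$ inside $M$. Let $B_C$ be the cheapest behavior with all legs ending in $X$. As in Lemma~\ref{lem:fewnodes}, at most $k$ unprotected components have $S_C\ne B_C$. Note that $B_C$ has at most two legs at any vertex, since two out of three could be deleted.

Suppose that $C$ is unprotected and that $S_C=B_C$ uses a non-favorite leg $va$. Then a cheaper favorite leg $vb$ is unused. Assume that two such components yield the same pair $(a,b)$, and replace $va$ by $vb$ in both. Parities are preserved and $X$ stays connected. The component of $v$ in $S_C-M$ had an even number of legs, so it still has a leg into $X$. We obtain a cheaper solution, which may visit the new vertex $b$. This is impossible, so there are at most $k^2$ such components.

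All remaining components are regular, and $(k-1)+k+k^2<\Lambda$.
\end{proof}

\begin{rrule}\label{rule:wrp}
In each of the following groups mark $\Lambda$ components, or all if there are fewer.
\begin{enumerate}
\item[(i)] For all $Y\subseteq K\subseteq M$ with $|K|\le2r$: components with $K_C=K$ for which $N_C(Y)$ does not exist.
\item[(ii)] For all such $K,Y$ and all impacts $I,I'$ touching at most $10r$ vertices: components with $K_C=K$ such that $N_C(Y)$ has impact $I$ and some behavior $F$ with at most $10r$ legs has impact $I'$. Take those for which the least value of $c(F)-c(N_C(Y))$ is smallest.
\item[(iii)] For all $a,b\in M$, possibly equal: components with a walk $a,v,b$ along two distinct non-favorite legs. Take those with the cheapest such walk.
\end{enumerate}
Require every unmarked component to be regular.
\end{rrule}
\begin{proof}[Safeness]
Suppose that an unmarked component $C$ is irregular, and let $Y=X\cap K_C$. By Lemma~\ref{lem:regular}, each group containing $C$ has a marked regular component. In particular $N_C(Y)$ exists, by~(i).

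The solution $S$ has at most $2r-2$ edges inside $C$. Otherwise there would be a cycle among those outside a spanning forest, and deleting it would give a cheaper solution. Cut an Euler tour of $S$ into segments at its visits to $M$. At most $5r$ segments through $C$ contain an edge inside $C$, contain a favorite leg, or are the first to visit some vertex of $C$.

Any other segment through $C$ is a walk $a,v,b$ along non-favorite legs, and $v$ is also visited elsewhere. By~(iii), some regular component has a cheaper such walk. Its legs are unused, because regular components use only favorite legs. Rerouting the segment gives a cheaper solution. So there is no other segment, and $S_C$ has at most $10r$ legs.

By~(ii), there is a regular component $C'$ with $K_{C'}=K_C$ such that $N_{C'}(Y)$ and $N_C(Y)$ have the same impact. Moreover, $C'$ has a behavior $F$ with the impact of $S_C$ and with
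\[
c(F)-c(N_{C'}(Y))\le c(S_C)-c(N_C(Y)).
\]
Switch $C$ to $N_C(Y)$ and $C'$ to $F$. This exchanges the two impacts, so it gives a different solution of no larger cost, a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:wrp}]
For fixed $r$ the rule can be applied in polynomial time by enumeration, and it marks $k^{O(r)}$ components. Keep $M$ and the marked components. For every pair $(K,Y)$, store one record describing the union of the behaviors $N_C(Y)$ over all unmarked $C$ with $K_C=K$. The record holds the impact and the original weight of this union, or a flag if one of the behaviors does not exist.

Now ask for a nonempty set $X\subseteq M$ and a set of edges in the kept graph with the following property. No record $(K,X\cap K)$ is flagged, and the edges together with these records and the vertices of $X$ describe a solution of weight at most $B$. A positive answer yields a solution of the original instance. The converse holds by the safeness of the rule.

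The question is an instance of a problem in \textsf{NP} that does not depend on $r$. Its budget constraint is a $0/1$ combination of $k^{O(r)}$ numbers. Proposition~\ref{prop:FT} therefore gives size $k^{O(r)}$.
\end{proof}

\section{No Polynomial Kernel with Respect to Modulator to Combs}\label{sec:lower}

\textsc{Set Cover} asks whether at most $\ell$ members of a family $\mathcal F$ cover a universe $U$. It is \WK-hard when parameterized by $|U|$~\cite{HKSWW}. We may assume that $U$ and all members of $\mathcal F$ are nonempty, and that $\mathcal F$ covers $U$.

Let $M=U\cup\{o\}$, where $o$ is a new vertex. For each $A=\{e_1,\dots,e_p\}\in\mathcal F$, add a comb $C_A$ with spine $s_1\dots s_{2p}$ and teeth $t_1,\dots,t_{2p}$. Join $e_i$ to $t_{2i-1}$ and $t_{2i}$, and join $o$ to $s_1$ and $s_{2p}$. All weights are one, and $B=5\sum_{A\in\mathcal F}|A|+\ell$.

\begin{lemma}\label{lem:comb}
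There is a tour of weight at most $B$ if and only if there is a cover with at most $\ell$ sets.
\end{lemma}
\begin{proof}
Given a cover, serve the comb of each set in it by the cycle
\[
o,\ s_1,t_1,\ e_1,\ t_2,s_2,s_3,t_3,\ e_2,\ \dots,\ e_p,\ t_{2p},s_{2p},\ o,
\]
which has $5p+1$ edges. Serve every other comb by the $p$ five-cycles $e_i,t_{2i-1},s_{2i-1},s_{2i},t_{2i},e_i$. The union is a tour of weight at most $B$.

Conversely, take a tour, and suppose that it has $j$ edges between $C_A$ and $M$. The number of its edges incident with $C_A$ is
\[
4p+\frac12\Bigl(j+\sum_{v\in C_A}(\deg v-2)\Bigr).
\]
If a tooth $t_i$ has no edge to $M$, then $t_is_i$ is used at least twice, and connectivity forces $\deg s_i\ge4$. So every tooth contributes at least one to the bracket, and the number is at least $5p$.

Equality forces all degrees in $C_A$ to be two, each tooth to have exactly one edge to $M$, and the spine to have none. The spine edges used then form a perfect matching of the spine. Hence the comb is served by the five-cycles, which connect no two vertices of $M$.

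Every $e\in U$ is connected to $o$. So it lies in a set $A$ whose comb is incident with at least $5|A|+1$ edges of the tour. If the weight is at most $B$, there are at most $\ell$ such sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and of the lower bound in Theorem~\ref{thm:wrp}]
The set $M$ is a modulator to combs of size $|U|+1$. So Lemma~\ref{lem:comb} is a polynomial parameter transformation, which proves Theorem~\ref{thm:main}(b).

For $d\ge3$, Dell and Marx~\cite{DM} compose the OR of $t$ instances of size $s$ of an \textsf{NP}-hard problem into one instance of \textsc{Perfect $d$-Set Matching} on $t^{1/d}s^{O(1)}$ elements. By the lemma of Dell and van Melkebeek stated there, a composition with such a parameter excludes kernels of size $O(k^{d-\varepsilon})$ unless \collapse. A perfect $d$-set matching is a cover by $|U|/d$ sets of size $d$. Our construction thus gives such a composition into \TSP, with components of $4d$ vertices. Take $d=\lfloor r/4\rfloor$.
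\end{proof}

\section{Conclusions}\label{sec:concl}

Theorem~\ref{thm:main} classifies all minor-closed classes for \TSP. It does not give practical kernels: the degree of the polynomial grows very quickly with the depth $\eta$, and the last step goes through \textsf{NP}-completeness. Some growth is unavoidable. Combs of order $2d$ have treedepth $O(\log d)$, so Section~\ref{sec:lower} forces degree $2^{\Omega(\eta)}$. Is a single-exponential degree achievable?

We have not obtained full dichotomies for \sTSP{} or \WRP. Their boundaries differ from the one for \TSP, since a modulator to cycles makes them hard~\cite{BCK}. For \textsc{Hamiltonian Cycle}, it remains to locate the boundary between forests and outerplanar graphs.

\end{document}
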